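\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nerve}{\mathfrak K}
\newcommand{\rH}{\widetilde H}

\title{The Topological Index of a Surface Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm computes the index of a properly embedded, topologically minimal surface, even when the index is known to be $3$ or $4$. We also show that disk complexes realize the homology of every finite connected complex, shifted by one degree and repeated infinitely often. Both results come from a formula that recovers the homology of a disk complex from the normal positions of the surface.
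\end{abstract}
\maketitle

\section{Introduction}

A minimal surface is a critical point of area, and its Morse index counts the directions in which area decreases. Bachman \cite{Bac10} found a topological counterpart, in which compressing disks play the role of these directions. A surface is {\it topologically minimal} if its complex of compressing disks is empty or non-contractible, and its {\it index} records the first non-trivial homotopy group of that complex. Index $0$ means incompressible, and index $1$ means strongly irreducible in the sense of Casson and Gordon \cite{CG87}.

Normal surface theory decides whether a surface has index $0$ \cite{Hak61}, \cite{JO84}. In \cite{Bac12} Bachman began to extend that theory to every index, for surfaces with or without boundary, and named several algorithms as potential applications. It is natural to hope that such a theory will eventually compute the index of any given surface. We show that this is impossible.

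\begin{thm}
\label{t:undecidable}
Fix $n\ge 3$. No algorithm decides, given a triangulated compact, orientable, irreducible $3$-manifold with incompressible boundary and a connected, separating, properly embedded, topologically minimal surface $H$ in it, whether $H$ has index $n$. When $n=3$ this remains true if the index is known to be $3$ or $4$.
\end{thm}

The same construction shows that the homology of a disk complex can be as complicated as that of any finite complex. Write $[\cC(H)]$ for the disk complex of $H$.

\begin{thm}
\label{t:universal}
For each finite connected complex $K$ there is a connected, separating surface $H$, in a manifold as above, such that for all $k$
\[\rH_k([\cC(H)])\cong\bigoplus_{\mathbb N}\rH_{k-1}(K).\]
In particular, for each $n\ge3$ and each non-trivial finitely generated abelian group $A$, there is a surface of index $n$ with $\pi_{n-1}([\cC(H)])\cong\bigoplus_{\mathbb N}A$.
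\end{thm}

Thus a disk complex need not be a wedge of spheres, and a topologically minimal surface of positive index can have a rationally acyclic disk complex.

All of our surfaces have non-empty boundary, and the proof uses this. We do not settle the corresponding questions for closed surfaces, the case $n=2$ of Theorem \ref{t:undecidable}, or whether topological minimality itself is decidable.

\subsection{From local positions back to the global index.}

The theorems of \cite{Bac10} and \cite{Bac12} pass from global to local. They move a surface of index $n$ to a position in which the local indices add up to at most $n$. The existence of such a position does not determine the index, because the contributions of different positions can cancel. Surfaces of high index have been constructed by retracting the disk complex onto a sphere \cite{BJ10}, \cite{CR18}. The Heegaard surfaces of $S^3$ are also known to be topologically minimal \cite{CT20}, a fact used by Iguchi in his work on Powell's conjecture \cite{Igu26}. Questions about the homotopy groups of disk complexes are raised in \cite[Section 5]{Bac10} and \cite{Igu20}.

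Our main tool, Theorem \ref{t:statesum}, keeps track of every cancellation. It applies to a surface in a handlebody whose boundary meets each disk of a meridian system in four points. In our examples the normal positions fall into finitely many combinatorial types, but a path of positions can return to its initial type having moved the surface non-trivially. We arrange for this monodromy to be a product of free groups. Cancellation in the lowest degree then depends on whether a certain subgroup is the whole product.

That subgroup is Mihailova's fiber product \cite{Mih58}, and the undecidability ultimately comes from the theorem of Adian and Rabin \cite{Rab58}. The idea of pushing compressing disks off a fixed surface in families is Bachman's \cite{Bac10}. Our surgery arguments follow Hatcher \cite{Hat91}, and our normal positions resemble Kauffman's states \cite{Kau87}. For complexes of actual curves, rather than isotopy classes, compare \cite{DHNS26}.

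\section{Disk Complexes and Schemes}

All $3$-manifolds below are compact, orientable and irreducible. The surface $H$ is always connected, properly embedded and separating. Homology has integer coefficients unless we say otherwise.

\begin{dfn}
A loop on $H$ is {\it essential} if it bounds no disk in $H$. A {\it compressing disk} meets $H$ exactly in its boundary, which is essential. We call such a boundary a {\it meridian}. The vertices of $[\cC(H)]$ are the isotopy classes of compressing disks, and its simplices are the sets of classes with disjoint representatives. The {\it index} of $H$ is $0$ if this complex is empty, and otherwise is the least $n$ for which $\pi_{n-1}([\cC(H)])$ is non-trivial.
\end{dfn}

A compressing disk is determined up to isotopy by its boundary and its side, and disjoint meridians bound disjoint disks. Hence $[\cC(H)]$ is homotopy equivalent to the complex $\Gamma(H)$ of isotopy classes of meridians. (A loop compressing on both sides gives two vertices with the same star.)

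\begin{lem}
\label{l:hurewicz}
Suppose $\Gamma(H)$ is non-empty and connected, with $H_1(\Gamma(H))=0$. If $k$ is least with $\rH_k(\Gamma(H))\ne0$, then $H$ has index $k+1$ and $\pi_k(\Gamma(H))\cong H_k(\Gamma(H))$.
\end{lem}

\begin{proof}
The disks on one side of $H$ span an empty or contractible complex, by McCullough's argument \cite{McC91}. So $[\cC(H)]$ is contractible or homotopy equivalent to a suspension, and its fundamental group is free. It is therefore trivial, and the Hurewicz theorem applies.
\end{proof}

We will use three standard facts. The first two are from \cite[Section 1]{Qui78}.
\begin{enumerate}
\item[(Q1)] A map of posets is a homotopy equivalence if the preimage of each set $\{x\le q\}$ is contractible.
\item[(Q2)] If $Z\subset P\times Q$ is closed downwards and each set $\{q:(p,q)\in Z\}$ is contractible, then $Z\to P$ is a homotopy equivalence.
\item[(C)] Assign a contractible subspace of a space to each cell of a regular cell complex, respecting inclusion. Then there is a map sending each cell into its subspace, and any two such maps are homotopic through such maps.
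\end{enumerate}

\begin{dfn}
A {\it scheme} consists of finite connected graphs $G_1,\dots,G_d$, where $d\ge1$ and every vertex has valence at least two, a finite non-empty set $J$, and subgraphs $G_i^j\subset G_i$ for $j\in J$. Each $G_i^j$ contains all the vertices of $G_i$, but not all the edges.

For $S\subset J$ put $G_i^S=\bigcap_{j\in S}G_i^j$, with $G_i^\emptyset=G_i$. Let $U_S$ be the set of tuples $(u_1,\dots,u_d)$ in which $u_i$ is an unbounded component of the preimage of $G_i^S$ in the universal cover of $G_i$. Inclusion defines maps $U_S\to U_{S'}$ for $S'\subset S$, and $U_\emptyset$ is a point. The {\it nerve} $\nerve$ of the scheme is the complex with one $(|S|-1)$-simplex for each element of $U_S$, $S\neq\emptyset$, and with these face maps.
\end{dfn}

Both theorems of the introduction follow from the next one.

\begin{thm}
\label{t:main}
From a scheme one can effectively construct a manifold $M$ with incompressible boundary and a surface $H\subset M$ such that, for some non-empty countable set $\Omega$ and all $k$,
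\[\rH_k(\Gamma(H))\cong\bigoplus_\Omega\rH_{k-d}(\nerve).\]
\end{thm}

The proof has four stages. Stages 1 and 2 are general: they replace meridians by systems of cutting disks, and these by their intersections with $H$. Stage 3 builds the surface and removes the positions that cancel. Stage 4 identifies the remaining positions with configurations of trees.

\begin{rmk}
Informally, each $G_i$ gives two parallel sheets of $H$ joined by a neck, which is free to travel around $G_i$. Each $j\in J$ gives one more neck. It can be pinched exactly when, for every $i$, the $i$th neck keeps to $G_i^j$.
\end{rmk}

\section{Stage 1: Meridians $\rightarrow$ Wall Systems}

In Stages 1 and 2, $C$ is a handlebody made of balls and handles $\Delta_e\times[-1,1]$. Each handle joins two distinct balls. The surface $H\subset C$ has $\chi(H)<0$, and $\bdy H$ meets each annulus $\bdy\Delta_e\times[-1,1]$ in four vertical arcs, which we call {\it posts}.

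\begin{dfn}
A {\it wall} over $e$ is a properly embedded disk, transverse to $H$, with boundary $\bdy\Delta_e\times\{\lambda\}$ for some $\lambda\in(-1,1)$. We call $\lambda$ its {\it level}. A {\it system} is a finite set of disjoint walls, with at least one over each $e$. The systems are the cells of a complex $\cA$: the cell of a system is the product, over $e$, of the simplices spanned by its walls over $e$.

A system $\sigma$ {\it fills} if every loop in $H-\sigma$ is inessential in $H$. The systems that do not fill form a subcomplex $\cA_0$.
\end{dfn}

Walls are actual disks, not isotopy classes. A system is isotopic to a set of parallel copies of the $\Delta_e$, so it cuts $C$ into balls, its {\it pieces}. A piece between consecutive walls over one handle is a {\it slab}.

\begin{lem}
\label{l:surgery}
Let $\tau$ be a finite, possibly empty, set of disjoint meridians. The subcomplex of $\cA$ formed by the systems that miss $\tau$ is contractible. In particular, $\cA$ is contractible.
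\end{lem}

\begin{proof}
Choose disjoint compressing disks for $\tau$, and shrink them off the $\Delta_e$ by an isotopy of $C$ fixed on $\bdy C$. Pulling the $\Delta_e$ back gives a system $\sigma_0$ that misses $\tau$.

It suffices to contract a finite subcomplex. Let $\mathcal W$ be its set of walls. Perturb $\sigma_0$ so that it meets each of them transversely, in circles only. Among the disks in $\sigma_0$ bounded by these circles choose $D$ minimal under inclusion, say with $\bdy D\subset w$. The interior of $D$ misses $w$, and misses each wall of $\mathcal W$ that is disjoint from $w$.

Surger $w$ along $D$, keep the disk component, and push it off $w$ to the side containing $D$. This gives a wall $w'$ over the same handle, meeting $\sigma_0$ in fewer circles. It misses $\tau$, $w$, and each wall of $\mathcal W$ disjoint from $w$. Replacing $w$ by $w'$ changes the inclusion of our subcomplex by a homotopy, because
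\[\sigma\subset\sigma\cup\{w'\}\supset(\sigma\cup\{w'\})-\{w\}\]
for each $\sigma$ containing $w$. After finitely many steps every wall misses $\sigma_0$. The inclusions $\sigma\subset\sigma\cup\sigma_0\supset\sigma_0$ then give a contraction.
\end{proof}

\begin{lem}
\label{l:apex}
If $\sigma$ does not fill, then some frontier curve of a regular neighborhood of $\bdy H\cup(\sigma\cap H)$ in $H$ is a meridian.
\end{lem}

\begin{proof}
Choose a piece $B$ and a component $P$ of $H\cap B$ that contains a loop essential in $H$. Push the boundary curves of $H\cap B$ into $H\cap B$. Suppose each curve coming from $\bdy P$ bounded a disk in $H$. None of these disks could contain the essential loop, so they would cap $P$ off to a closed surface. This is impossible, since $H$ is connected and has boundary.

So some of the pushed curves are essential. Take one that is innermost among these on the sphere $\bdy B$. It bounds a disk in $B$ whose interior meets $H$ only in loops inessential in $H$. Exchanging subdisks removes those loops and leaves a compressing disk.
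\end{proof}

Let $\Gamma^f$ be the complex whose vertices are the actual smooth meridians and whose simplices are the finite sets of disjoint ones. Let $Z$ be the poset of pairs $(\tau,\sigma)$, where $\tau$ is a simplex of $\Gamma^f$ and $\sigma$ is a system that misses $\tau$.

\begin{pro}
\label{p:stage1}
The maps $\Gamma(H)\leftarrow\Gamma^f\leftarrow Z\rightarrow\cA_0$ are homotopy equivalences.
\end{pro}

\begin{proof}
For the first map we use (Q1). Take a finite subcomplex of the preimage of a closed simplex of $\Gamma(H)$. Choose a curve $\gamma_0$, in one of the classes of that simplex, transverse to all its vertices. Any vertex that meets $\gamma_0$ forms a bigon with it. Choose a minimal such bigon, belonging to $\gamma$, and push $\gamma$ across it and off itself. The new curve misses $\gamma$ and each vertex disjoint from $\gamma$. As in Lemma \ref{l:surgery}, repeating this moves the subcomplex into the star of $\gamma_0$.

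For the other two maps we use (Q2). Over $\tau$ the fiber is contractible by Lemma \ref{l:surgery}. Over $\sigma\in\cA_0$ the fiber is the complex of meridians in $H-\sigma$. Any finite subcomplex of it is coned off by the meridian of Lemma \ref{l:apex}, taken from a thin enough neighborhood.
\end{proof}

\section{Stage 2: Wall Systems $\rightarrow$ Shadows}

\begin{dfn}
The {\it trace} of a wall $w$ is the isotopy class of $w\cap H$ after its inessential circles are deleted. The ends of arcs may slide along their posts. The {\it shadow} of a system is the set of traces of its walls. Shadows are the cells of a complex $\cY$, again made of products of simplices, and there is a cellular map $\pi:\cA\to\cY$.
\end{dfn}

A system fails to fill exactly when some essential loop can be isotoped off each of its traces. So we may speak of filling shadows, and the other shadows form a subcomplex $\cY_0$. Let $\cN$ be the cellular chain complex of $(\cY,\cY_0)$. It has one generator for each filling shadow.

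Call a system {\it tidy} if its walls have distinct traces and meet $H$ in no circles. Each of its walls meets $H$ in two arcs, which pair up the four posts in one of two ways. For each handle, name these two ways $0$ and $1$.

\begin{lem}
\label{l:tidy}
A tidy system fills if and only if $H$ meets each piece in disks. Every filling shadow is the shadow of a tidy system. In such a system, consecutive walls over a handle pair up the posts differently, and the order of the traces depends only on the shadow.
\end{lem}

\begin{proof}
For a tidy system, each boundary curve of $H\cap B$ contains points of $\bdy H$. So a loop essential in $H\cap B$ is essential in $H$, which gives the first statement.

In a filling system all circles are inessential. Remove them by surgering the walls along innermost disks of $H$, and then discard walls with repeated traces. If two consecutive walls had the same pairing, $H$ would meet the slab between them in two rectangles, and their traces would agree.

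Finally, fix a post. The isotopy classes of arcs issuing from it are linearly ordered, as one sees by comparing their far ends in the universal cover of $H$. Disjoint arcs leave the post in this order. The arcs of consecutive walls end on different posts, so the order is strict on the traces of our shadow.
\end{proof}

\begin{thm}
\label{t:statesum}
For all $k$, $\rH_k(\Gamma(H))\cong H_{k+1}(\cN)$.
\end{thm}

\begin{proof}
By Stage 1, $\rH_k(\Gamma(H))\cong\rH_k(\cA_0)\cong H_{k+1}(\cA,\cA_0)$. We show that $\pi_*:H_*(\cA,\cA_0)\to H_*(\cY,\cY_0)$ is bijective.

\medskip\noindent{\it Injectivity.} For $b\in\cY_0$ let $\Gamma_b\subset\Gamma(H)$ be spanned by the meridians that can be isotoped off every trace in $b$. Choose a system $\sigma$ with shadow $b$. Each such meridian can be isotoped off $\sigma\cap H$, so $\Gamma_b$ is a cone on the meridian of Lemma \ref{l:apex}. Also $\Gamma_{b'}\subset\Gamma_b$ when $b\subset b'$. By (C) there is a map $\beta:\cY_0\to\Gamma(H)$ sending each chain $b_0<\dots<b_m$ of the barycentric subdivision into $\Gamma_{b_0}$.

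The two composites $Z\to\Gamma^f\to\Gamma(H)$ and $Z\to\cA_0\to\cY_0\to\Gamma(H)$ both send a chain with least element $(\tau,\sigma)$ into $\Gamma_{\pi(\sigma)}$. They are therefore homotopic. So $\rH_k(\cA_0)\to\rH_k(\cY_0)$ is injective. Since $\cA$ is contractible, $\pi_*$ is injective on relative homology.

\medskip\noindent{\it Surjectivity.} A relative class is supported on a finite union $Y$ of closed filling cells. For each handle, fix a post and order the traces of $Y$ over that handle as in Lemma \ref{l:tidy}, breaking ties arbitrarily. Assign to these traces $t$ disjoint open intervals $I_t\subset(-1,1)$, in the same order.

Give $H$ a negatively curved metric with strictly convex boundary. For $\lambda\in I_t$ let $t_\lambda$ be the pair of geodesic arcs that represents $t$ and ends at level $\lambda$. If $t$ and $t'$ lie in a common filling shadow, then distinct pairs $t_\lambda$ and $t'_{\lambda'}$ are disjoint. Indeed, their ends occur in the same order as those of disjoint representatives.

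For a cell $b$ of $Y$, let $\cA_b$ consist of the systems whose walls each meet $H$ in exactly some $t_\lambda$ with $t\in b$. It contains a system with shadow $b$, obtained from a tidy one by an isotopy preserving $H$. Two of its walls that have different boundaries meet only in circles disjoint from $H$, and the subdisks bounded by these circles also miss $H$. So the surgeries of Lemma \ref{l:surgery} can be performed within $\cA_b$, each push-off replacing $t_\lambda$ by a nearby $t_{\lambda'}$. Hence $\cA_b$ is contractible.

By (C) there is a map $Y\to\cA$ sending each $b$ into $\cA_b$. It takes $Y\cap\cY_0$ to $\cA_0$. Its composite with $\pi$ preserves each closed cell, and so is homotopic to the inclusion as a map of pairs.
\end{proof}

We next describe the boundary operator of $\cN$.

\begin{dfn}
A {\it pattern} $p$ assigns to each handle a non-empty alternating word in the letters $0$ and $1$. Take one copy of $\Delta_e$ for each letter, and draw on it the corresponding pair of arcs. Together with $\bdy H$, these arcs form curves on the boundary of each piece. Spanning the curves by disjoint disks gives the {\it state surface} of $p$. We write $\chi(p)$ for its Euler characteristic.
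\end{dfn}

By Lemma \ref{l:tidy}, a filling shadow has a well-defined pattern $p$, and $\chi(p)=\chi(H)$.

\begin{lem}
\label{l:moves}
Let $a$ be a filling shadow with pattern $p$.
\begin{enumerate}
\item Deleting a trace that is interior to its word gives a shadow that does not fill.
\item Deleting a letter at an end of a word of length at least two changes $\chi(p)$ by $0$ or $+2$. The corresponding face of $a$ fills if and only if the change is $0$.
\item Let $p'$ be obtained from $p$ by adding a letter at an end of a word. If $\chi(p')=\chi(p)$, then exactly one filling shadow is obtained from $a$ by adding a trace in that place.
\end{enumerate}
\end{lem}

\begin{proof}
The surface meets each slab in one octagon. In (1), two octagons are glued along two arcs to form an annulus.

In (2), an octagon is glued along two arcs to the disks in the adjacent piece. If these arcs lie on different disks, the result is again a union of disks and $\chi(p)$ is unchanged. Otherwise the result contains an annulus, which the new state surface replaces by two disks.

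In (3), the same count shows that $\chi(p')=\chi(p)$ exactly when both arcs of the last wall $w$ lie on one disk $P$ of the adjacent piece $B$. The part of $w$ between these arcs lies in the boundary of a ball of $B-H$, and so does $P$. An arc across that part of $w$ and an arc of $P$ therefore bound a disk in this ball. Pushing a copy of $w$ across this disk gives the new wall. Its trace is unique, because it consists of arcs in the disk $P$ with prescribed ends.
\end{proof}

\section{Stage 3: Shadows $\rightarrow$ Trees}

Fix a scheme. Let $b$ be the sum of the first Betti numbers of the $G_i$, and put $f=b+2$. The elements of $\cK=\{1,\dots,d\}\sqcup J$ are called {\it colors}, and we use one additional color, $0$. The letter $i$ always denotes a color in $\{1,\dots,d\}$, and $j$ a color in $J$.

\begin{dfn}
Form a graph $\GG_i$ by subdividing $G_i$ as follows. In each edge insert one new vertex and, for every $j$ such that the edge is not in $G_i^j$, insert $f$ further vertices. These last are {\it gates}, with {\it label} $j$. Let $\GG_j$ be a star, with a central vertex called its {\it hub}, and with two edges, called {\it rays}, for each gate labelled $j$.
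\end{dfn}

We build $C$ with a handle for each edge of each $\GG_k$, $k\in\cK$. There is a ball for each vertex of each $\GG_i$ and for each hub. A ray joins the ball of its hub to the ball of its gate. On the boundary of each ball draw a graph $\Lambda$, with colored vertices and with one edge for each handle attached to that ball:
\begin{itemize}
\item At a hub, or a vertex that is not a gate, of color $k$, the graph $\Lambda$ has two vertices, colored $0$ and $k$, and all its edges join them.
\item At a gate of $\GG_i$ labelled $j$, the graph $\Lambda$ is a $4$-cycle with vertices colored $0,j,0,i$. The two edges at the vertex $i$ correspond to the two edges of $\GG_i$ at the gate. The two at the vertex $j$ correspond to its rays.
\end{itemize}
Attach each handle along a disk that cuts across the middle of the corresponding edge of a regular neighborhood of $\Lambda$. What remains of that neighborhood is one disk for each vertex. Join these disks by two vertical rectangles along each handle, matching colors. We can do this with $C$ orientable, since a half turn of an attaching disk exchanges its two colors. Call the resulting surface $R\subset\bdy C$.

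The part $R_k$ of $R$ with color $k\in\cK$ is connected, and $R_i$ is a thickening of $\GG_i$. The part $R_0$ is also connected: the two disks of color $0$ at a gate are joined through the hub, and every $j$ labels gates on every $\GG_i$.

Each $\bdy\Delta_e$ meets $R$ in two arcs. Let the letter $0$ denote the pairing parallel to these arcs. The letter $1$ then denotes a band joining them. The state surface with a single $0$ on every handle is a push-off of $R$.

\begin{dfn}
Let $H$ be the state surface obtained by changing this $0$ to a $1$ on exactly one handle of each color $k\in\cK$. Let $V$ be the side of $H$ that contains $R$.
\end{dfn}

Thus $V$ is a collar of $R$ together with one $1$-handle joining $R_0$ to each $R_k$. In particular $H$ is connected and $\chi(H)<0$. With $\ZZ/2$ coefficients,
\begin{equation}
\label{e:invariant}
H_2(V,R)=0\quad\text{and}\quad\bdy:H_1(V,R)\xrightarrow{\ \cong\ }\rH_0(R)=(\ZZ/2)^{\cK}.
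\end{equation}

\begin{lem}
\label{l:ambient}
One can effectively enlarge $C$ to an irreducible manifold $M$ with incompressible boundary, in which $H$ is properly embedded, separates, and has the same meridians.
\end{lem}

\begin{proof}
Let $F=\bdy C-N(\bdy H)$. In each ball, $F$ is a union of disks, one for each vertex and each face of $\Lambda$. Since $\Lambda$ has no loops or bridges, each of these disks meets each attaching disk in at most one arc. An outermost arc argument now shows that $F$ is incompressible in $C$. Each of the disks meets at least two handles, so no component of $F$ is a disk.

For each component $F'$ of $F$, let $S$ be its double, and glue $S\times I$ to $C$ along $F'\subset S\times\{0\}$. In the resulting manifold $M$ the surface $F$ is incompressible. So $M$ is irreducible, and compressing disks for $H$ can be moved into $C$.

Suppose a compressing disk for $\bdy M$ meets $F$ minimally. An outermost subdisk in $S\times I$ has inessential boundary in $S$. An outermost subdisk in $C$ has boundary isotopic into $F$, and so also has inessential boundary. In either case the intersection can be reduced. So the disk misses $F$, which is impossible for the same two reasons.
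\end{proof}

We now record a pattern as a subset of the graphs $\GG_k$. Words on rays are read from the hub to the gate.

\begin{dfn}
Given a pattern, divide each edge of $\GG_k$ into consecutive closed segments, one for each letter. Let $T_k$ be the union of the segments labelled $1$. A gate is {\it open} if the words on both its rays end in $1$. We cut $\GG_i$ at every gate that is not open, and regard $T_i$ as a subset of the cut graph. A gate is {\it full} if all four letters adjacent to it are $1$, so that $T_i$ passes through it.
\end{dfn}

\begin{lem}
\label{l:constraints}
Every pattern satisfies $\chi(p)=\chi(R)-2\sum_k\chi(T_k)$. For the pattern of a filling shadow:
\begin{enumerate}
\item $\sum_k\chi(T_k)=|\cK|$;
\item every $T_k$ is non-empty, and every $T_i$ is connected;
\item if $T_j$ is disconnected, then a cycle in some $T_i$ passes through a gate labelled $j$.
\end{enumerate}
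\end{lem}

\begin{proof}
Use $\ZZ/2$ coefficients, and let $V_p$ be the side of the state surface that contains $R$. For a slab, take $\Lambda$ to be two vertices joined by two edges. In each piece $B$ the letters $1$ select a spanning subgraph of $\Lambda$. The set $V_p\cap B$ has one ball for each component of this subgraph, and $R\cap B$ has one disk for each vertex. So $H_*(V_p\cap B,R\cap B)$ lies in degree one. It is generated by the selected edges, and the cycles they form give the relations. A wall contributes $\ZZ/2$ in degree one if its letter is $1$, and nothing otherwise.

By Mayer--Vietoris, $H_1(V_p,R)$ has one generator for each side of each wall with letter $1$, and the following relations:
\begin{itemize}
\item the two generators at a wall agree;
\item all generators in a piece that is not a gate agree;
\item the four generators at a full gate sum to zero.
\end{itemize}
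The union of the $T_k$ is a graph with one edge for each wall with letter $1$, and with $\dim H_1(V_p\cap B,R\cap B)$ vertices in $B$. Hence $\chi(V_p,R)=-\sum\chi(T_k)$. The formula for $\chi(p)$ follows, since $\chi(p)+\chi(R)=2\chi(V_p)$.

For a filling shadow we have $V_p=V$, so \eqref{e:invariant} gives (1). The map $\bdy$ sends each generator to its color. It is onto, so no $T_k$ is empty. It is injective, so any two generators of the same color are equal in $H_1(V,R)$.

Assigning the value $1$ to the generators in one component of $T_i$, and $0$ to all others, respects the relations. This proves that $T_i$ is connected.

Finally, suppose no cycle passes through a gate labelled $j$. Assign $1$ to the generators in one component of $T_j$, and $0$ to all other generators with colors in $J$. On each $T_i$ we need values that are locally constant, except for a prescribed jump at each full gate. The jump is the sum of the values on the two rays, so it vanishes unless the label is $j$. By our assumption such values exist. Hence $T_j$ is connected.
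\end{proof}

\begin{dfn}
A {\it stray} is a component of some $T_j$ that does not contain the hub. Let $\cN'\subset\cN$ be spanned by the filling shadows without strays.
\end{dfn}

A stray lies in a single ray. In the absence of strays, every ray carries one of the words $0$, $1$, $10$. It follows that $\cN'$ is a subcomplex.

\begin{pro}
\label{p:strays}
The inclusion $\cN'\to\cN$ is an isomorphism on homology.
\end{pro}

\begin{proof}
We show that $\cN/\cN'$ is acyclic. Order $J$, and order the rays. Given a filling shadow with strays, let $j$ be the first color having a stray, and let $s$ be the first ray of that color containing one. There are two cases.

\medskip\noindent{\it Case A: the word on some other ray of color $j$ begins with $1$.} The hub then lies in $T_j$ whatever the word on $s$ may be. Adding or deleting an initial $1$ on $s$ leaves $\sum\chi(T_k)$ unchanged. By Lemma \ref{l:moves}, this operation matches the shadows of Case A in pairs.

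\medskip\noindent{\it Case B: the words on all other rays of color $j$ begin with $0$.} We claim that $T_j$ is connected. If not, Lemma \ref{l:constraints}(3) gives a cycle through a gate labelled $j$. This cycle runs along a whole edge of $G_i$, so $f$ gates labelled $j$ are full. Thus $2f$ rays of color $j$ end in $1$, and at least $2f-1$ of them contain strays. On the other hand, parts (1) and (2) of that lemma give
\[\sum_{j'\in J}\big(|\pi_0(T_{j'})|-1\big)=\sum_i b_1(T_i)\le b<2f-2,\]
a contradiction.

So $s$ carries $01$ or $010$, and all other rays of color $j$ carry $0$. The gate of $s$ is not open in either event. Hence exchanging $01$ and $010$ preserves $\sum\chi(T_k)$, and matches the shadows of Case B in pairs.

\medskip
Deleting a letter never creates a stray. Filter $\cN/\cN'$ by the number of strays. In the associated graded complex, the boundary operator preserves $j$ and $s$. Filter again by the total length of the words other than the one on $s$. Now only that word can change, so the case is preserved. In Case B the only remaining boundary is $010\mapsto01$. In Case A, filter once more by the length of the word on $s$, not counting an initial $1$. The only remaining boundary deletes an initial $1$.

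In both cases the graded boundary operator is the matching, up to sign, and so has no homology. The filtrations are bounded below and exhaustive, and the result follows.
\end{proof}

\section{Stage 4: Trees $\rightarrow$ The Nerve}

In a filling shadow without strays every $T_j$ is a tree containing the hub. By Lemma \ref{l:constraints}(1) and (2), every $T_i$ is then a tree as well. Give all edges length one. Then $T_j$ is described by its length $y_s\in[0,1]$ along each ray $s$. A gate is open when $y_s=1$ on both of its rays.

\begin{dfn}
A {\it configuration} is a tuple $(T_1,\dots,T_d,y)$ such that
\begin{enumerate}
\item $y$ is a point of the cube $[0,1]^{\{\mathrm{rays}\}}$, and for no $j$ does it vanish on all rays of color $j$;
\item $T_i$ is a compact subtree, not a point, of the graph obtained by cutting $\GG_i$ at the gates that are not open.
\end{enumerate}
Let $\widetilde X$ be the set of configurations together with a lift of each $T_i$ to the universal cover $\widetilde\GG_i$ of the uncut graph. We use the Hausdorff topology on the lifts. The space $X$ of configurations is the quotient of $\widetilde X$ by the free action of $\Pi=\prod_i\pi_1(G_i)$.
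\end{dfn}

Each configuration has a pattern. Those with a given pattern form an open cell, a product of open simplices whose barycentric coordinates are the lengths of the segments.

\begin{lem}
\label{l:contractible}
The space $\widetilde X$ is contractible.
\end{lem}

\begin{proof}
The midpoint $c_i$ of a diameter of the lifted tree $T_i$ varies continuously. First shrink each $T_i$, by intersecting it with smaller and smaller balls about $c_i$, until its radius is at most $1/10$. Next increase every $y_s$ to $1$. This is allowed, since such small trees embed in the uncut graphs. Finally enlarge $T_i$ to the ball of radius $1/10$ about $c_i$. The resulting map factors through the contractible space $\prod\widetilde\GG_i$.
\end{proof}

Let $\mathcal U\subset\cY$ be the union of the open cells of the filling shadows without strays. Reading barycentric coordinates as lengths gives a map $\mathcal U\to X$.

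\begin{lem}
\label{l:cover}
The space $\mathcal U$ is a non-empty countable disjoint union of copies of $\widetilde X$, compatibly with cells.
\end{lem}

\begin{proof}
The system used to define $H$ shows that $\mathcal U\ne\emptyset$. There are only countably many filling shadows.

All patterns in $X$ have the same Euler characteristic, and deleting letters never lowers it. So if one cell of $X$ is a face of another, the two are related by deletions of end letters, each preserving the Euler characteristic. By Lemma \ref{l:moves}, the faces and cofaces in $\mathcal U$ of a cell correspond bijectively to those of its image. Thus $\mathcal U\to X$ is a covering. It remains to show that a loop in $X$ that lifts to a loop is trivial in $\pi_1(X)=\Pi$.

Take a base point at which $y\equiv1$ and each $T_i$ is a single edge. Represent $(\gamma_1,\dots,\gamma_d)\in\Pi$ by moving $T_1$ around $\gamma_1$, then $T_2$ around $\gamma_2$, and so on. Along a lift, the traces of color $i$ change only during the $i$th motion. If the lift closes up, the traces of color $1$ must therefore return after the first motion. We show that this forces $\gamma_1=1$. The same argument then applies to $\gamma_2,\dots,\gamma_d$ in turn.

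For the initial tidy system, $R_1$ is joined to the rest of $V$ only through one band. So there is a disk in $V$ that cuts off a collar of $R_1$ and misses the arcs of the traces over the rays. Collapsing the other side of this disk gives a map $\rho:V\to R_1$. It is homotopic to the identity on $R_1$, and constant on $R_0$ and on those arcs.

For a trace of color $1$ with letter $1$, let $\kappa$ be one of its arcs, directed from $R_0$ to $R_1$. As $T_1$ advances, a new trace of this kind appears next to an old one, and their arcs lie in the same ball of $V\cap B$ for some piece $B$. Hence the new $\kappa$ is homotopic in $V$ to $\delta\kappa\epsilon$. Here $\epsilon$ crosses $B$ in $R_1$, while $\delta$ consists of paths in $R_0$ and, at a gate, arcs of the traces over its rays. At the end of the motion, $\rho(\kappa)$ has been multiplied by $\gamma_1\in\pi_1(R_1)$. If the trace returns, then $\gamma_1=1$.
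\end{proof}

So $\cN'$ is a direct sum of copies of the following chain complex $N$. Its generators are the open cells of $\widetilde X$, and its boundary operator discards the faces that do not lie in $\widetilde X$.

\begin{pro}
\label{p:nerve}
For all $k$, $H_{k+1}(N)\cong\rH_{k-d}(\nerve)$.
\end{pro}

\begin{proof}
Filter $N$ by the dimension of the open face $c$ of the cube in which $y$ lies. The face $c$ determines which gates are open. Cut $\widetilde\GG_i$ at the lifts of the other gates. The part of the graded complex belonging to $c$ is a tensor product over $i$. The $i$th factor is a direct sum over the components $u$ of this cut tree.

To identify the summand for $u$, let $\cT$ be the polyhedron of compact subtrees of $u$. Let $\cT_0$ consist of the single points, and $\cT_1$ of the subtrees that fail to embed in the cut graph. These are disjoint closed subpolyhedra, and $\cT$ is obtained from their union by attaching the cells that generate our summand. So the summand computes $H_*(\cT,\cT_0\cup\cT_1)$.

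Both $\cT$ and $\cT_0\cong u$ are contractible. If $u$ is bounded it embeds, so $\cT_1$ is empty and the homology vanishes. If $u$ is unbounded, choose $T^*\in\cT_1$. By taking neighborhoods, enlarge any compact family in $\cT_1$ until its members all contain $T^*$. Then shrink them onto $T^*$, by intersecting with neighborhoods of $T^*$. This shows that $\cT_1$ is contractible. The homology is then $\ZZ$, in degree one, generated by any path from $\cT_0$ to $\cT_1$. Opening gates respects $\cT_0$ and $\cT_1$, and so sends generator to generator.

Let $U(c)$ be the set of tuples of unbounded components, one from each cut tree. We have shown that the first page of the spectral sequence is concentrated in one row. Hence $H_{k+1}(N)\cong H_{k+1-d}(D)$, where $D$ has a summand $\ZZ[U(c)]$ in degree $\dim c$ for each allowed face $c$. Its boundary operator is that of the cube, combined with the maps induced by inclusion of components.

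For $S\subset J$, let $D_S$ be the complex defined in the same way from all faces of the cube on which the rays with colors in $S$ have $y_s=0$. Then $D=D_\emptyset/\sum_jD_{\{j\}}$, and there is an exact sequence
\[\cdots\to\bigoplus_{|S|=2}D_S\to\bigoplus_{|S|=1}D_S\to D_\emptyset\to D\to0.\]
The set $U(c)$ depends only on which coordinates equal $1$ on $c$. So in each free coordinate the faces $\{0\}$ and $(0,1)$ cancel, and $D_S$ has the homology of its summand at the vertex where all free coordinates are $1$. At that vertex, the gates that are not open are exactly those with labels in $S$. Therefore the homology of $D_S$ is $\ZZ[U_S]$, in degree zero.

It follows that $H_*(D)$ is the homology of the complex with $\ZZ[U_S]$ in degree $|S|$. This is the augmented chain complex of $\nerve$, shifted up by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $H\subset M$ from Lemma \ref{l:ambient}. Combine Theorem \ref{t:statesum}, Proposition \ref{p:strays}, Lemma \ref{l:cover} and Proposition \ref{p:nerve}.
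\end{proof}

\section{From the Nerve to the Index}

\begin{proof}[Proof of Theorem \ref{t:undecidable}]
By the Adian--Rabin theorem, no algorithm decides whether a finite connected simplicial $2$-complex $P$ is simply connected. We may assume, after subdividing, that $P$ has two non-adjacent vertices $v$ and $v'$.

Let $G$ be the $1$-skeleton of $P$ with a loop attached at every vertex. For each maximal simplex $t$ of $P$, let $G_t$ be the $1$-skeleton of $t$ together with the loops at its vertices. Put $d=n-1\ge2$. Define a scheme by taking every $G_i$ to be $G$ and $J$ to be the set of maximal simplices. Let $G_i^t$ be $G_t$ together with the remaining vertices of $G$. Let $H$ be the surface given by Theorem \ref{t:main}. Put
\[E=\bigcup_t(G_t)^d\subset G^d,\]
and let $\widetilde E$ be its preimage in the universal cover $\widetilde G^d$.

The components of the preimages of the $(G_t)^d$ are products of trees, and they cover $\widetilde E$. Any non-empty intersection of them is again a product of trees. These trees are unbounded, because of the loops. So $\nerve$ is the nerve of this cover, and $\nerve\simeq\widetilde E$.

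We claim that $\widetilde E$ is connected if and only if $P$ is simply connected. The space $E$ is connected and contains the diagonal. Let $L$ be the image of $\pi_1(E)$ in $\pi_1(G)^d$, so that $\widetilde E$ is connected exactly when $L$ is the whole group. Collapsing the loops gives a surjection $\phi:\pi_1(G)\to\pi_1(P)$.

Any two coordinate projections $E\to P$ are homotopic, by straight lines in the simplices. So all coordinates of an element of $L$ have the same image under $\phi$. Thus $L$ is a proper subgroup if $\pi_1(P)\ne1$.

Conversely, $\ker\phi$ is normally generated by loops that each lie in some $G_t$. Such a loop can be run in a single coordinate, with the others fixed at a vertex of $t$. Since $L$ also contains the diagonal, it contains $\ker\phi$ in each coordinate. If $\pi_1(P)=1$, then $L$ is everything. This proves the claim.

Next, $\widetilde E$ is never acyclic. Otherwise the chain complex of $(\widetilde G^d,\widetilde E)$ would be a bounded acyclic complex of free $\ZZ[\pi_1(G)^d]$-modules, and $H_*(G^d,E)$ would vanish. But consider the product of the loop at $v'$ with $d-1$ copies of the loop at $v$. It is a top-dimensional cell that is a cycle and does not lie in $E$.

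By Theorem \ref{t:main} and Lemma \ref{l:hurewicz}, $H$ is topologically minimal. Its index is $d+1=n$ if $\pi_1(P)\ne1$, and is larger than $n$ if $\pi_1(P)=1$. An algorithm recognizing index $n$ would therefore decide whether $P$ is simply connected.

When $d=2$, the space $\widetilde E$ is a subcomplex of a contractible $2$-complex, so it has no homology above degree one. If it is connected then $H_1(\widetilde E)\ne0$, and the index is $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:universal}]
Replace $K$ by a homotopy equivalent simplicial complex in which no vertex lies in every maximal simplex. Take $d=1$, and let $G_1$ be a rose with one petal $x_t$ for each maximal simplex $t$. Let $J$ be the vertex set of $K$, and let $G_1^j$ consist of the petals $x_t$ with $j\in t$.

Write $F=\pi_1(G_1)$, and let $F_S$ be generated by the $x_t$ with $S\subset t$. If $S$ is a simplex of $K$ then $U_S=F/F_S$. For any other non-empty $S$, the set $U_S$ is empty. So $\nerve$ is a union of copies $gK$ of $K$, indexed by $g\in F$, in which $gK$ and $hK$ share the simplex $S$ exactly when $gF_S=hF_S$.

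Add these copies in order of word length. If the reduced word $g$ ends in $x_t^{\pm1}$, then $gK$ meets the earlier copies in exactly the closed simplex $t$. Hence $\nerve$ is homotopy equivalent to a countably infinite wedge of copies of $K$, and Theorem \ref{t:main} gives the stated homology.

For the last assertion, choose $K$ whose only reduced homology is $A$, in degree $n-2$, and apply Lemma \ref{l:hurewicz}.
\end{proof}

\begin{thebibliography}{DHNS26}

\bibitem[Bac10]{Bac10}
D.~Bachman.
\newblock Topological index theory for surfaces in 3-manifolds.
\newblock {\em Geom. Topol.}, 14:585--609, 2010.

\bibitem[Bac12]{Bac12}
D.~Bachman.
\newblock Normalizing topologically minimal surfaces I: Global to local index.
\newblock arXiv:1210.4573.

\bibitem[BJ10]{BJ10}
D.~Bachman and J.~Johnson.
\newblock On the existence of high index topologically minimal surfaces.
\newblock {\em Math. Res. Lett.}, 17, 2010.

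\bibitem[CG87]{CG87}
A.~J. Casson and C.~McA. Gordon.
\newblock Reducing Heegaard splittings.
\newblock {\em Topology Appl.}, 27:275--283, 1987.

\bibitem[CR18]{CR18}
M.~Campisi and M.~Rathbun.
\newblock Hyperbolic manifolds containing high topological index surfaces.
\newblock {\em Pacific J. Math.}, 296, 2018.

\bibitem[CT20]{CT20}
M.~Campisi and L.~Torres.
\newblock The disk complex and topologically minimal surfaces in the 3-sphere.
\newblock {\em J. Knot Theory Ramifications}, 29, 2020.

\bibitem[DHNS26]{DHNS26}
R.~Dickmann, Z.~Himes, A.~Nolte, and R.~Shapiro.
\newblock Homotopy types of fine curve and fine arc complexes.
\newblock arXiv:2602.09897.

\bibitem[Hak61]{Hak61}
W.~Haken.
\newblock Theorie der Normalfl\"achen.
\newblock {\em Acta Math.}, 105:245--375, 1961.

\bibitem[Hat91]{Hat91}
A.~Hatcher.
\newblock On triangulations of surfaces.
\newblock {\em Topology Appl.}, 40:189--194, 1991.

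\bibitem[Igu20]{Igu20}
D.~Iguchi.
\newblock Thick isotopy property and the mapping class groups of Heegaard splittings.
\newblock arXiv:2008.11548.

\bibitem[Igu26]{Igu26}
D.~Iguchi.
\newblock A proof of Powell's conjecture on the Goeritz group of $S^3$.
\newblock arXiv:2605.21905.

\bibitem[JO84]{JO84}
W.~Jaco and U.~Oertel.
\newblock An algorithm to decide if a 3-manifold is a Haken manifold.
\newblock {\em Topology}, 23:195--209, 1984.

\bibitem[Kau87]{Kau87}
L.~H. Kauffman.
\newblock State models and the Jones polynomial.
\newblock {\em Topology}, 26:395--407, 1987.

\bibitem[McC91]{McC91}
D.~McCullough.
\newblock Virtually geometrically finite mapping class groups of 3-manifolds.
\newblock {\em J. Differential Geom.}, 33:1--65, 1991.

\bibitem[Mih58]{Mih58}
K.~A. Mihailova.
\newblock The occurrence problem for direct products of groups.
\newblock {\em Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

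\bibitem[Qui78]{Qui78}
D.~Quillen.
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\newblock {\em Adv. Math.}, 28:101--128, 1978.

\bibitem[Rab58]{Rab58}
M.~O. Rabin.
\newblock Recursive unsolvability of group theoretic problems.
\newblock {\em Ann. of Math. (2)}, 67:172--194, 1958.

\end{thebibliography}

\end{document}
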